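\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the hemi-bundled Bollob\'as theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{(A_i,B_i)\}_{i=1}^m$ be pairs of real subspaces satisfying a skew threshold condition of Bollob\'as type. Yu, Kong, Xi, Zhang and Ge proved a sharp weighted inequality for such systems when the $A_i$ also intersect one another. We give a short, self-contained proof of their theorem, including its statement about equality. A single extremal choice in the exterior algebra turns the whole system into an intersecting antichain of sets, and Katona's circle argument then finishes the proof. No shadow estimate or induction on the pairs is needed. The proof also removes a strictness assumption from the equality statement.
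\end{abstract}

\section{Introduction}

The study of cross-intersecting set pairs goes back to the following result of Bollob\'as from 1965. Throughout, $[m]=\{1,\ldots,m\}$.

\begin{theorem}[Bollob\'as \cite{B65}]\label{thm:bollobas}
Let $A_1,\ldots,A_m$ be sets of size $a$ and $B_1,\ldots,B_m$ sets of size $b$. If $A_i$ and $B_j$ are disjoint exactly when $i=j$, then $m\leq\binom{a+b}{a}$.
\end{theorem}

Lov\'asz \cite{L77} brought exterior algebra to this problem. His method applies to subspaces, and it needs $A_i$ to meet $B_j$ only for $i<j$. F\"uredi \cite{F84} combined it with general position arguments to allow a threshold $t$: if $\dim(A_i\cap B_i)\leq t$ for all $i$ and $\dim(A_i\cap B_j)>t$ for $i<j$, then the bound becomes $\binom{a+b-2t}{a-t}$. Scott and Wilmer \cite{SW} used initial monomials to obtain a weighted bound for subspaces of varying dimensions.

Yu, Kong, Xi, Zhang and Ge \cite{YKXZG} considered \emph{hemi-bundled} systems, in which the first family is itself intersecting. Their main theorem is the following.

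\begin{theorem}[Yu, Kong, Xi, Zhang and Ge \cite{YKXZG}]\label{thm:main}
Let $t\geq0$ and $N$ be integers. For $i\in[m]$, let $A_i$ and $B_i$ be subspaces of a finite dimensional real vector space $V$, of dimensions $a_i\leq b_i$ respectively. Assume that
\begin{enumerate}[(i)]
\item $\dim(A_i\cap A_j)>t$ for all $i,j\in[m]$,
\item $\dim(A_i\cap B_i)\leq t$ for all $i\in[m]$,
\item $\dim(A_i\cap B_j)>t$ whenever $i<j$,
\item $a_1\leq\cdots\leq a_m$, and $a_i+b_i=N$ for all $i\in[m]$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\sum_{i=1}^m\binom{N-2t-1}{a_i-t-1}^{-1}\leq1,
\end{equation}
and equality forces $a_1=\cdots=a_m$ and $b_1=\cdots=b_m$.
\end{theorem}

In \cite{YKXZG} the last assertion is made under the additional assumption that $a_i<b_i$ for all $i$, which we shall not need. Applied to coordinate subspaces, Theorem~\ref{thm:main} gives the same statement for finite sets, whose uniform case with $t=0$ was conjectured by Gerbner \emph{et al.} \cite{G}.

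The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. Following \cite{SW}, it constructs a sequence of self-annihilating subspaces of the exterior algebra and estimates their dimensions recursively. The estimate is an exterior version of a local LYM inequality for intersecting families, which is in turn derived from the Kruskal--Katona and Erd\H{o}s--Ko--Rado theorems. Equality is treated by a further argument, using the uniqueness part of the latter theorem. More recent work on weighted inequalities for subspaces also proceeds by estimating dimensions in the exterior algebra. Examples are the multipart theorem of Wu, Li, Lu and Feng \cite{WLLF} and the proof of F\"uredi's conjecture by Huang and Wang \cite{HW}. Those two results have no hypothesis like (i) and do not give \eqref{eq:main}.

In this paper, we avoid these estimates by passing from subspaces to sets once, for all the pairs together. A family of sets is an \emph{intersecting antichain} if its members are non-empty, any two of them meet, and none contains another.

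\begin{theorem}\label{thm:antichain}
Under the hypotheses of Theorem~\ref{thm:main}, there are distinct sets $S_1,\ldots,S_m\subseteq[N-2t]$, with $|S_i|=a_i-t$, that form an intersecting antichain.
\end{theorem}

For these sets, \eqref{eq:main} is an inequality of Bollob\'as \cite{B73} from 1973, and we include its short proof. Thus the only facts that we assume are elementary linear algebra and the basic properties of the wedge product.

Section~2 contains a lemma on leading sets and the inequality for intersecting antichains. Theorems~\ref{thm:antichain} and~\ref{thm:main} are proved in Section~3, and Section~4 has two closing comments.

\section{Preliminaries}

Both lemmas of this section are known. We prove them in full.

\subsection{Exterior algebra and leading sets}

Let $V=\mathbb{R}^n$ with standard basis $e_1,\ldots,e_n$. For $S=\{s_1<\cdots<s_k\}\subseteq[n]$ put $e_S=e_{s_1}\wedge\cdots\wedge e_{s_k}$, with $e_\emptyset=1$. The $e_S$ with $|S|=k$ form a basis of $\bigwedge^kV$. The product $e_S\wedge e_T$ is $\pm e_{S\cup T}$ if $S$ and $T$ are disjoint, and is $0$ otherwise. Homogeneous elements commute up to sign. If $\alpha$ and $\beta$ are the wedge products of bases of subspaces $A$ and $B$, then $\alpha\wedge\beta\neq0$ if and only if $A\cap B=\{0\}$.

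Give each $S\subseteq[n]$ the \emph{weight} $w(S)=\sum_{s\in S}2^s$, so that different sets have different weights. The \emph{leading set} $L(x)$ of a non-zero $x\in\bigwedge^kV$ is the heaviest $S$ for which $e_S$ has a non-zero coefficient in $x$. We need one standard property (see \cite{AHH} and \cite[Section~2]{SW}).

\begin{lemma}\label{lem:lead}
Let $x$ and $y$ be non-zero homogeneous elements with $L(x)\cap L(y)=\emptyset$. Then $x\wedge y\neq0$ and $L(x\wedge y)=L(x)\cup L(y)$.
\end{lemma}

\begin{proof}
A term $e_S$ of $x$ and a term $e_T$ of $y$ contribute to $x\wedge y$ exactly when $S$ and $T$ are disjoint, and they then give a non-zero multiple of $e_{S\cup T}$, of weight $w(S)+w(T)$. The pair $(L(x),L(y))$ contributes, and every other pair has a smaller sum of weights.
\end{proof}

\subsection{The LYM inequality for intersecting antichains}

The next inequality is due to Bollob\'as \cite{B73}; see also Greene, Katona and Kleitman \cite{GKK}. The proof is the classical one, by Katona's circle method \cite{K72}.

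\begin{lemma}\label{lem:circle}
Let $\mathcal{F}$ be an intersecting antichain of subsets of $[n]$, each of size at most $n/2$. Then
\begin{equation}\label{eq:lym}
\sum_{S\in\mathcal{F}}\binom{n-1}{|S|-1}^{-1}\leq1,
\end{equation}
and the inequality is strict if two members of $\mathcal{F}$ have different sizes.
\end{lemma}

\begin{proof}
Arrange $[n]$ around a circle uniformly at random, and let $\mathcal{G}$ consist of the members of $\mathcal{F}$ that form arcs. We claim that $|\mathcal{G}|\leq|S|$ for every $S\in\mathcal{G}$.

List $S$ clockwise as $s_1,\ldots,s_k$. Any other $T\in\mathcal{G}$ meets $S$ without containing it, so for some $p\in[k-1]$ it contains exactly one of $s_p$ and $s_{p+1}$. That is, $T$ ends at $s_p$ or starts at $s_{p+1}$. No two members of $\mathcal{G}$ can do this for the same $p$. Indeed, two arcs with the same start or the same end are nested, while an arc ending at $s_p$ and an arc starting at $s_{p+1}$ are disjoint when their sizes add up to at most $n$. This proves the claim, and hence
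\begin{equation}\label{eq:circle}
\sum_{S\in\mathcal{G}}\frac{1}{|S|}\leq1,
\end{equation}
with equality only if every member of $\mathcal{G}$ has size $|\mathcal{G}|$.

A member of $\mathcal{F}$ of size $k$ is an arc with probability $n/\binom nk=k/\binom{n-1}{k-1}$. So taking expectations in \eqref{eq:circle} gives \eqref{eq:lym}. If $S,T\in\mathcal{F}$ have different sizes, consider an arrangement in which $S\setminus T$, $S\cap T$ and $T\setminus S$ are consecutive blocks. Both sets are then arcs, so \eqref{eq:circle} is strict for this arrangement, and therefore \eqref{eq:lym} is strict.
\end{proof}

\section{Proofs of main results}

\subsection{General position}

As in \cite{YKXZG}, the threshold and the excess dimensions are removed by the general position arguments of Lov\'asz \cite{L77} and F\"uredi \cite{F84}. We do this one dimension at a time.

\begin{lemma}\label{lem:general}
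Under the hypotheses of Theorem~\ref{thm:main}, put $n=N-2t$. Then there are $m$ pairs of subspaces of $\mathbb{R}^n$, of dimensions $a_i-t$ and $b_i-t$, that satisfy (i)--(iii) with $0$ in place of $t$.
\end{lemma}

\begin{proof}
We use the fact that neither $V$ nor its dual is a finite union of proper subspaces. Note that $b_i\geq a_i>t$, by (i) with $j=i$.

If $t>0$, choose a hyperplane $H$ that contains no non-zero member of the list $A_i$, $B_i$, $A_i\cap B_i$ $(i\in[m])$. Intersecting with $H$ lowers the dimension of each non-zero member by exactly one, and that of any subspace by at most one. So the pairs $(A_i\cap H,B_i\cap H)$ have dimensions $a_i-1$ and $b_i-1$ and satisfy (i)--(iii) with threshold $t-1$. After $t$ such steps the threshold is $0$, and every $A_i+B_i$ has dimension $n$.

If now $\dim V>n$, choose a vector $v$ outside all the spaces $A_i+B_i$ and pass to $V/\mathbb{R}v$. The quotient map is injective on each $A_i+B_i$. It therefore preserves the dimensions and (ii). It also sends non-zero vectors of $A_i\cap A_j$ and $A_i\cap B_j$ to non-zero vectors, which preserves (i) and (iii). Repeat until $\dim V=n$.
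\end{proof}

\subsection{The hemi-bundled Bollob\'as theorem}

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
By Lemma~\ref{lem:general} we may assume that $t=0$ and $V=\mathbb{R}^N$. Let $\alpha_i$ and $\beta_i$ be the wedge products of bases of $A_i$ and $B_i$. Conditions (i)--(iii) say that
\[
\alpha_i\wedge\alpha_j=0\ \text{ for all }i,j,\qquad
\alpha_j\wedge\beta_j\neq0\ \text{ for all }j,\qquad
\alpha_i\wedge\beta_j=0\ \text{ for }i<j.
\]
For $j\in[m]$ let
\[
X_j=\Big\{\alpha_j+\sum_{h<j}z_h\wedge\alpha_h\ :\ z_h\in{\bigwedge}^{a_j-a_h}V\Big\}\subseteq{\bigwedge}^{a_j}V.
\]
Every $x\in X_j$ is non-zero, since $x\wedge\beta_j=\alpha_j\wedge\beta_j\neq0$. \emph{Choose $x_j\in X_j$ whose leading set is as light as possible}, and put $S_j=L(x_j)$. Then $|S_j|=a_j$.

For any $i$ and $j$, each term in the expansion of $x_i\wedge x_j$ has two factors from the list $\alpha_1,\ldots,\alpha_m$. Hence $x_i\wedge x_j=0$, and Lemma~\ref{lem:lead} gives $S_i\cap S_j\neq\emptyset$.

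Suppose that $i<j$ and that one of $S_i,S_j$ contains the other. Since $a_i\leq a_j$, we have $S_i\subseteq S_j$. By Lemma~\ref{lem:lead}, the element $y=e_{S_j\setminus S_i}\wedge x_i$ has leading set $S_j$. So for a suitable $c\in\mathbb{R}$, all the sets occurring in $x_j-cy$ are lighter than $S_j$. But $y$ is a sum of terms $z_h\wedge\alpha_h$ with $h\leq i<j$, so $x_j-cy\in X_j$. This contradicts the choice of $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=N-2t$ and take the sets $S_1,\ldots,S_m$ of Theorem~\ref{thm:antichain}. Since $a_i\leq b_i$, we have $|S_i|=a_i-t\leq n/2$. Lemma~\ref{lem:circle} now gives \eqref{eq:main}. In the case of equality it shows that all the $a_i$ are equal, and then so are all the $b_i=N-a_i$.
\end{proof}

\begin{Remark}
The ingredients of the proof of Theorem~\ref{thm:antichain} have the following sources. Testing against $\beta_j$ to separate $\alpha_j$ from the multiples of its predecessors is done in \cite{SW,YKXZG}. Scott and Wilmer \cite{SW} observed that the leading sets of a self-annihilating space intersect. The choice of $x_j$ is the usual reduction step of Gr\"obner basis theory, and it reflects the standard fact that an initial ideal has, in each degree, at least as many minimal generators as the ideal itself (see \cite{AHH} for the exterior setting). Our contribution is to notice that together these produce one intersecting antichain with the right sizes, which makes the recursion on dimensions unnecessary.
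\end{Remark}

\section{Conclusion}

We have reduced the hemi-bundled Bollob\'as theorem to the classical inequality for intersecting antichains, and this reduction loses nothing. Let $S_1,\ldots,S_m\subseteq[n]$ be an intersecting antichain with $|S_1|\leq\cdots\leq|S_m|\leq n/2$, and let $T=\{n+1,\ldots,n+t\}$. The coordinate subspaces of $\mathbb{R}^{n+t}$ indexed by $S_i\cup T$ and by $([n]\setminus S_i)\cup T$ satisfy (i)--(iv) with $N=n+2t$. Hence the sequences $(a_1-t,\ldots,a_m-t)$ that can occur in Theorem~\ref{thm:main} are exactly the size sequences of such antichains in $[N-2t]$. Every restriction on the latter therefore holds for hemi-bundled systems of subspaces as well.

Finally, the only property of the field $\mathbb{R}$ that we used is that it is infinite, in Lemma~\ref{lem:general}. Extension of scalars preserves the dimensions of subspaces and of their intersections, so Theorems~\ref{thm:main} and~\ref{thm:antichain} hold over every field.

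\end{document}
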